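\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

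\title[Invariance of plurigenera for g-pairs with arbitrary nef parts]{Invariance of plurigenera for generalized polarized pairs with arbitrary nef parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pluricanonical sections extend from a generalized klt fiber of a family of generalized polarized pairs. The nef part is arbitrary, and the adjoint divisor is assumed abundant on a very general fiber. Together with generalised abundance, this gives the invariance of plurigenera of degree greater than one, up to a twist by $\Pic^0$, for every nef part when $K_X+B$ is pseudo-effective and the negative discrepancies do not jump.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Siu proved that the plurigenera are constant in a smooth projective family $X\to\De$ over a disc \cite{Siu98,Siu02}. His theorem is now known for fibers with canonical singularities \cite{Tak07}, for log smooth pairs \cite{BP12,HMX13,HMX18}, and for K\"ahler families \cite{LPWZ26,LiuW26,HL26a}. One may also twist $mK_X$ by a line bundle with a semipositive metric (see \cite{Siu02,Pau07,Ext26}). Siu conjectured that a nef twist would do as well \cite[Conjecture 0.5]{Siu02}, but the Poincar\'e bundle on an elliptic curve is a counterexample (see \cite{LW26,HL26b}).

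Generalized polarized pairs (g-pairs) $(X,B+M)$ are the natural setting for nef twists, and there are two positive results. Filipazzi and Svaldi proved the invariance of plurigenera for log smooth g-klt families in which $K_X+B+M$ or $B+M$ is big \cite[Theorem 4.1]{FS20}. Li and Wang proved it when the nef part is abundant and the fibers are g-canonical, which forces $B=0$ \cite[Theorem 1.2, Corollary 1.3]{LW26}. Feng, Li and Rao carried the latter theorem over to Moishezon families under the same two hypotheses \cite{FLR26}. In this paper we relax both hypotheses.

Let $\pi\colon X\to\De$ be a Moishezon contraction, let $(X,B+M)$ be a g-pair over $\De$, and put $D=K_X+B+M$. Let $L$ be an integral Weil divisor such that $L\sim_\Qq mD$ for a rational number $m\ge1$. We consider two conditions.
\begin{enumerate}
\item[(I)] We have $m>1$, and $D$ is abundant on a very general fiber: $\kappa(D|_{X_t})=\kappa_\sigma(D|_{X_t})$.
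\item[(II)] The nef part is abundant.
\end{enumerate}
Condition (I) asks nothing of $M$ beyond nefness, and nothing of the central fiber. It holds in the cases of \cite{FS20} when $m>1$. By log abundance \cite{OAI26c}, it also follows from (II) when $m>1$ and the fibers are g-klt, but we do not use this.

For a prime divisor $E$ over $X_0$, let $a(E)$ be its generalized discrepancy. Let $\sigma_E$ be the asymptotic order of vanishing along $E$ of the restrictions to $X_0$ of small ample perturbations of $D$ (Definition \ref{def:sigma}).

\begin{theorem}\label{thm:ext}
Assume that $X_0$ is a g-klt fiber and that \textup{(I)} or \textup{(II)} holds. A nonzero section $s\in H^0(X_0,\Oo_{X_0}(L|_{X_0}))$ extends over $X$ if and only if
\begin{equation}\label{eq:crit}
\ord_E(s)\ \ge\ m\cdot\min\{-a(E),\sigma_E\}
\end{equation}
for each of the finitely many prime divisors $E$ over $X_0$ with $a(E)<0$. In particular, every section extends if $X_0$ is g-canonical.
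\end{theorem}

The last sentence, in case (II), is the extension theorem of \cite{LW26,FLR26}. For fibers which are not g-canonical, one numerical condition is enough. Put
\[
\delta(t)=\sum_{E\text{ over }X_t}\max\{0,-a(E)\}.
\]
This is a weighted form of Shokurov's difficulty. It vanishes for g-canonical fibers, and it is constant in log smooth g-klt families.

\begin{theorem}\label{thm:inv}
Assume that $\pi$ is projective, that every fiber is g-klt, and that $\delta(t)$ is constant. If \textup{(I)} or \textup{(II)} holds, then every section of $L|_{X_t}$ extends over $X$, and $h^0(X_t,\Oo_{X_t}(L|_{X_t}))$ does not depend on $t$. When $\delta=0$, it is enough that $\pi$ be Moishezon.
\end{theorem}

One would like to remove the abundance hypothesis altogether. When $K_X+B$ is pseudo-effective, $\Pic^0$ is the only obstruction to doing so. The next theorem and its corollary rely on the recent preprints \cite{OAI26a,OAI26b}; Theorems \ref{thm:ext} and \ref{thm:inv} do not.

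\begin{theorem}\label{thm:nef}
Assume that $\pi$ is projective, that every fiber is g-klt, and that $\delta(t)$ is constant. Suppose that $K_X+B$ is $\Qq$-Cartier and pseudo-effective on a very general fiber, and that $m>1$. Then, for an arbitrary nef part,
\[
\min_{\alpha\in\Pic^0(X_t)}h^0(X_t,\Oo_{X_t}(L|_{X_t})\otimes\alpha)
\]
does not depend on $t$. If $H^1(X_0,\Oo_{X_0})=0$, then $h^0(X_t,\Oo_{X_t}(L|_{X_t}))$ does not depend on $t$ and every section extends.
\end{theorem}

This gives a corrected form of Siu's conjecture on nef twists.

\begin{corollary}\label{cor:siu}
Let $X\to\De$ be a smooth projective family of non-uniruled manifolds with $H^1(X_t,\Oo_{X_t})=0$, and let $N$ be a line bundle on $X$ which is nef on every fiber. Then $h^0(X_t,mK_{X_t}+N|_{X_t})$ is constant for every integer $m\ge2$.
\end{corollary}

None of the three hypotheses of Corollary \ref{cor:siu} can be dropped: the statement fails for irregular fibers, for rational surfaces (Example \ref{eg:nine}), and for $m=1$ (Example \ref{eg:one}). Theorems \ref{thm:inv} and \ref{thm:nef} fail if $\delta$ jumps (Example \ref{eg:delta}). They also fail for log smooth g-lc families, even if $M$ is nef, big and semiample on every lc center (Example \ref{eg:lc}). We do not treat K\"ahler families which are not Moishezon.

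The link between abundance and invariance of plurigenera goes back to Nakayama \cite{Nak86}. Conditions of the shape \eqref{eq:crit} appear for usual pairs in \cite{HM10,BP12,DHP13}, and case (II) is an adaptation of those methods. The main difficulty is case (I). There $M$ may carry no metric for which $s$ is integrable, so the Ohsawa--Takegoshi theorem cannot be applied on $X$. We apply it on the base of the relative Iitaka fibration, in the spirit of the canonical bundle formulas of \cite{FM00,Fil20}. To get a metric there, we average a Bergman kernel over a multisection which avoids the rigid divisors.

The paper is organized as follows. Section \ref{sec:2} fixes notation and states the results that we quote. Section \ref{sec:3} extends powers of $s$ after a small perturbation of $L$. Section \ref{sec:4} constructs the metrics on the base of the Iitaka fibration. Section \ref{sec:5} removes the perturbation, proves the results above, and gives the examples.

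\section{Generalized polarized pairs}\label{sec:2}

\subsection{Notation and conventions}
The coordinate of $\De$ and its pull-backs are denoted by $t$. A contraction is a proper surjective morphism of normal spaces with connected fibers. We call $\pi$ Moishezon if there is a modification $\mu\colon W\to X$ with $W$ smooth and projective over $\De$.

We shrink $\De$ around $0$ freely. No generality is lost in extension problems, because by Cartan's Theorem A a germ of a section of a coherent sheaf on $\De$ agrees modulo $t$ with a global section. By GAGA, we also regard spaces projective over $\De$ as projective schemes over $\Cc\{t\}$. The invariants $\kappa$ and $\kappa_\sigma$ (see \cite{Nak04}) of a very general fiber are those of the geometric generic fiber. On singular spaces they are computed on a resolution.

The multiplicity of a $\Qq$-divisor $J$ along a prime divisor $P$ is written $J_P$. A \emph{section} of $J$ is a meromorphic function $f$ with $\di f+J\ge0$. If $X_0$ is normal, then $X$ is smooth at the codimension one points of $X_0$. After adding a multiple of $\di t$, we assume that $L$ does not contain $X_0$. Then $L_0=L|_{X_0}$ is a Weil divisor, and sections of $L$ restrict to sections of $L_0$. For a section $s$ of $L_0$, we let $\ord_E(s)$ be the multiplicity along $E$ of the pull-back of $\di s+L_0$.

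On a manifold $V$, let $\ell_J$ denote $\log|\cdot|^2$ of a local equation of $J$, extended linearly to $\Qq$-divisors. We write $\phi\in\PSH(V,J)$ if $\phi+\ell_J$ is locally plurisubharmonic (psh) and not identically $-\infty$. A \emph{volume form with divisor $J$} is locally $e^{\ell_J}$ times a smooth positive volume form.

\subsection{Singularities and abundance}
A g-pair over $\De$ consists of a $\Qq$-divisor $B\ge0$ on $X$ and a $\Qq$-divisor $M'$ on some $W$ as above, nef over $\De$, such that $K_X+B+M$ is $\Qq$-Cartier, where $M=\mu_*M'$ (see \cite{BZ16}). The nef part is \emph{abundant} if, on a suitable $W$, the divisor $M'$ is $\Qq$-linearly equivalent to the pull-back of a nef and big divisor by a contraction onto a space projective over $\De$.

Suppose that $X_0$ is normal and not contained in $B$, and let $Y\subset W$ be its strict transform. Write
\[
K_W+Y+\Gamma+M'=\mu^*(K_X+X_0+B+M),\qquad \mu_*\Gamma=B.
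\]
We assume that $Y$, $\Gamma$ and the exceptional divisors have simple normal crossings. The number $a(E)$ is the discrepancy of $E$ for $(Y,\Gamma|_Y)$. The fiber $X_0$ is \emph{g-klt} if all $a(E)>-1$, and \emph{g-canonical} if all $a(E)\ge0$. Divisors on $X_0$ are included in both conditions.

From now on $X_0$ is g-klt. Since $-(K_W+Y+\Gamma)$ is $\mu$-nef, the connectedness theorem \cite[Theorem 5.48]{KM98} shows that the coefficients of $\Gamma$ are less than one. After blowing up strata, we may make the positive components of $\Gamma$ disjoint \cite[Proposition 2.36]{KM98}. The divisors with $a(E)<0$ are then the components of their intersections with $Y$.

\begin{definition}\label{def:sigma}
Fix $W$ and a divisor $A$ on $W$ which is ample over $\De$. We put
\[
\sigma_E=\sup_{r\in\Qq_{>0}}\ \inf\{\ord_E(G|_Y)\mid 0\le G\sim_\Qq\mu^*D+rA,\ Y\not\subset\Supp G\}\in[0,+\infty].
\]
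\end{definition}

We use the following notation throughout. Put $L_W=\mu^*L$. Let $C\ge0$ be a $\mu$-exceptional $\Qq$-divisor such that $B_W=\Gamma+C$ has coefficients in $[0,1)$, and put
\[
D_W=\tfrac1mL_W+C\sim_\Qq K_W+Y+B_W+M'.
\]

\begin{lemma}\label{le:dom}
Let $H\ge0$ be a Weil divisor on $X$ not containing $X_0$. There is a very ample divisor $A\ge0$ on $W$, not containing $Y$, with the following property. For every $\Qq$-Cartier divisor $J$ on $X$ and every $\ep\in\Qq_{>0}$, each section of $J+\ep H$ is a section of $\mu^*J+\ep A$.
\end{lemma}
\begin{proof}
Each of the finitely many exceptional primes $P$ meets the preimage of an open set carrying a nonzero holomorphic function $h_P$ with $\di h_P\ge H$. Take $A\ge\mu_*^{-1}H$ with $A_P\ge\ord_Ph_P$ for all $P$.
\end{proof}

In particular, $D_W$ and $D$ have the same $\kappa$ and the same $\kappa_\sigma$ on a very general fiber.

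\subsection{Results that we quote}

\begin{theorem}[\cite{BCHM10}; \cite{Fuj22,LM22} over a disc]\label{thm:mmp}
Let $(V,\Theta)$ be a klt pair, projective over the germ $(\De,0)$.
\begin{enumerate}
\item If $V$ is $\Qq$-factorial and $\Theta$ is big, then a $(K_V+\Theta)$-MMP with scaling ends with a Mori fiber space or with a model on which $K_V+\Theta$ is semiample.
\item If $V\to Z$ is a contraction of spaces projective over $\De$ and $K_V+\Theta$ is big over $Z$, then $K_V+\Theta$ has an ample model over $Z$.
\end{enumerate}
\end{theorem}

This applies to $D_W+rA$ for $A$ ample and $r\in\Qq_{>0}$, since $M'+rA+\ep Y$ is ample for small $\ep$. Choose a general $\Theta\sim_\Qq M'+rA$, so that $(W,Y+B_W+\Theta)$ is plt. Let $W'$ be a model occurring in this MMP, or a birational ample model, and denote strict transforms by primes. Discrepancies do not decrease from $W$ to $W'$. Hence, if $Y$ is not contracted, the pair $(W',Y'+B_W'+\Theta')$ is plt and $Y'$ is normal \cite[Proposition 5.51]{KM98}.

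\begin{theorem}[{\cite[V.4.1, V.1.12]{Nak04}; see also \cite{Fuj20}}]\label{thm:nak}
Let $V$ be a smooth projective variety in characteristic zero and $J$ a $\Qq$-divisor on $V$.
\begin{enumerate}
\item Suppose that $J-(K_V+\Theta)$ is nef for a klt pair $(V,\Theta)$. Let $g\colon V\to T$ be a contraction onto a smooth projective variety, with very general fiber $F$, and let $Q$ be ample on $T$. Then $\kappa_\sigma(J-g^*K_T+g^*Q)\ge\kappa_\sigma(J|_F)+\dim T$.
\item If $J\ge0$ and $\kappa_\sigma(J)=0$, then $J=N_\sigma(J)$. That is, if $A$ is ample, $r_j\to0$ and $0\le E_j\sim_\Qq J+r_jA$, then $E_j\ge(1-o(1))J$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{OT87}, \cite[Theorem 3.1]{Siu02}}]\label{thm:OT}
Let $U$ be a Stein manifold and $t\colon U\to\De$ a holomorphic map with $dt\ne0$ along $U_0=t^{-1}(0)$. Let $\psi$ be psh on $U$ and let $\xi_0$ be a holomorphic top form on $U_0$ with $\int_{U_0}|\xi_0|^2e^{-\psi}<\infty$. Then there is a holomorphic top form $\xi$ on $U$, equal to $\xi_0\wedge dt$ along $U_0$, with $\int_U|\xi|^2e^{-\psi}\le c_0\int_{U_0}|\xi_0|^2e^{-\psi}$. The constant $c_0$ depends only on $\De$.
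\end{theorem}

\begin{theorem}[\cite{BP08,PT18}]\label{thm:BP}
Let $g\colon V\to T$ be a projective contraction of complex manifolds, $\mathcal L$ a line bundle on $V$ with a psh weight $k\varphi$, and $k\ge1$ an integer. For $x$ in a smooth fiber $F$, consider
\[
\sup\Big\{\log|v(x)|^2\ \Big|\ v\in H^0(F,kK_F+\mathcal L|_F),\ \int_F|v|^{2/k}e^{-\varphi}\le1\Big\}.
\]
Over a dense Zariski open subset of $T$, its upper semicontinuous regularization is a psh weight on $kK_{V/T}+\mathcal L$, unless it is identically $-\infty$.
\end{theorem}

\section{Almost extendable sections}\label{sec:3}

No abundance hypothesis is made in this section.

\begin{definition}
A section $s$ of $L_0$ is \emph{almost extendable} if there is a Weil divisor $H\ge0$ on $X$, not containing $X_0$, with the following property. For every $\ep\in\Qq_{>0}$, some power $s^k$ with $k\ge1$ is the restriction of a section of $k(L+\ep H)$.
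\end{definition}

\begin{proposition}\label{prop:almost}
A nonzero section $s$ which satisfies \eqref{eq:crit} for all $E$ with $a(E)<0$ is almost extendable.
\end{proposition}
\begin{proof}
Note that \eqref{eq:crit} holds trivially when $a(E)\ge0$. Take $A$ in Definition \ref{def:sigma} effective and not containing $Y$. Fix $r\in\Qq_{>0}$ and run an MMP for $D_r=D_W+rA$. Let $W'$ be a model in this MMP, or a birational ample model, on which $Y$ is not contracted. We claim that for divisible $k$,
\begin{equation}\label{eq:incl}
s^k\cdot H^0(Y,kmrA|_Y)\subset H^0(Y',kmD_r'|_{Y'}).
\end{equation}

On a common resolution write $p^*D_r=q^*D_r'+R$, where $R\ge0$ is $q$-exceptional. Let $E$ be a prime divisor on $Y'$. Let $R_E$ and $C_E$ be the orders along $E$ of the restrictions of $R$ and $C$ to the strict transform of $Y$. Choose $\Theta\sim_\Qq M'+rA$ general, so that it does not contain the center of $E$. The discrepancy of $E$ for $(Y,(B_W+\Theta)|_Y)$ is $a(E)-C_E$. Its discrepancy for the pair obtained by adjunction on $Y'$ is $a(E)-C_E+R_E$, and this is at most $0$ because the different is effective. On the other hand, every effective $G\sim_\Qq\mu^*D+rA$ satisfies $p^*(G+C)\ge R$. These two facts give
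\[
R_E-C_E\le\min\{-a(E),\sigma_E\}\le\tfrac1m\ord_E(s),
\]
which proves \eqref{eq:incl}.

Thus $D_r'|_{Y'}$ is big, and $Y'$ is not covered by $D_r'$-negative curves. So the next step of the MMP neither contracts $Y'$ nor is a Mori fiber space. By induction, the MMP ends with a semiample model on which $Y$ survives. The morphism to the ample model is generically finite on the transform of $Y$, hence is birational and does not contract it.

Now let $W'$ be the ample model. By \eqref{eq:incl} and Serre vanishing, $s^k$ extends to a section of $kmD_r'$ for large divisible $k$. This is a section of $k(L+mr\mu_*A)$ on $X$, and $r$ is arbitrary.
\end{proof}

The second half of the next proof follows the idea of \cite[\S4]{HMX13}.

\begin{proposition}\label{prop:delta}
Assume that $\pi$ is projective. Then $\delta(0)\ge\delta(t)$ for small $t\ne0$. If equality holds, then every section of $L_0$ is almost extendable.
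\end{proposition}
\begin{proof}
\emph{Step 1.} Take $W$ such that the positive components of $\Gamma$ are disjoint. Let $P_i$ be those which dominate $\De$, and let $\gamma_i$ be their coefficients. Let $n_i$ be the number of components of $P_i\cap W_t$ for small $t\neq0$. Then $\delta(t)=\sum n_i\gamma_i$.

Choose $C$ so that its support consists of all exceptional primes other than the $P_i$. Take $H$ ample on $X$ with $D+H$ ample. As $M'+\mu^*H$ is nef and big, Theorem \ref{thm:mmp} gives an MMP for $\mu^*(D+H)+C$. It contracts exactly the components of $C$, and the ample model is $X$. We get a $\Qq$-factorial model $\nu\colon\ti X\to X$ with
\[
K_{\ti X}+\ti B+\ti M=\nu^*D,\qquad \ti B=\sum\gamma_i\ti P_i.
\]
The fiber $\ti X_0$ is reduced and irreducible. It is normal because the g-pair with $\ti X_0$ added to the boundary is g-plt.

Let $\ti B_0$ be the boundary induced on $\ti X_0$ by adjunction. The negativity lemma gives $\ti B_0\ge\ti B|_{\ti X_0}$. By Stein factorization, $t$ has an $n_i$-th root on the normalization of $\ti P_i$. So all coefficients of the nonzero divisor $\ti P_i|_{\ti X_0}$ are multiples of $n_i$. This proves $\delta(0)\ge\delta(t)$. If equality holds, then
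\begin{itemize}
\item $\ti P_i|_{\ti X_0}=n_iE_i$ for a prime divisor $E_i$, and $\ti B_0=\ti B|_{\ti X_0}$;
\item the $E_i$, which need not be distinct, are the only divisors with $a(E)<0$.
\end{itemize}

\emph{Step 2.} Assume equality. Let $s\ne0$ and let $G$ be the pull-back of $\frac1m(\di s+L_0)$ to $\ti X_0$. Scaling each $\gamma_i$ separately, we find $0\le\Phi\le\ti B$ whose restriction $\Phi_0$ is the coefficientwise minimum of $G$ and $\ti B_0$. Consider the g-pair $(\ti X,\ti B-\Phi+\ti M)$. Its divisors of negative discrepancy over $\ti X_0$ are the components of $\ti B_0-\Phi_0$. Call them \emph{marked}. No marked divisor is contained in $G-\Phi_0\ge0$.

Let $\ti H\ge0$ be ample and not contain $\ti X_0$. Add $\ep\ti H$ to the nef part, which does not change discrepancies. Run an MMP $\ti X=X^0\dto X^1\dto\cdots$ for $J=\frac1m\nu^*L-\Phi+\ep\ti H$; it is an MMP for a klt pair with big boundary. The fibers $X^i_0$ are normal, and discrepancies over them do not decrease. We show by induction that
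\begin{enumerate}
\item $\ti X\dto X^i$ is an isomorphism at the generic point of each marked divisor;
\item its inverse is an isomorphism at the generic point of each prime divisor of $X_0^i$.
\end{enumerate}

Assume these for $i$. Then $J^i|_{X_0^i}$ is $\Qq$-linearly equivalent to an effective divisor $G^i$ containing no marked divisor, namely the transform of $G-\Phi_0$ plus a general member of the ample part. Every contracted curve which meets $X_0^i$ lies in $X_0^i$ and is $J^i$-negative, so it lies in $G^i$. Hence the next contraction is birational, and (1) holds for $i+1$. Suppose that a prime divisor $E$ of $X_0^{i+1}$ lies in the locus where the step is not an isomorphism. By the negativity lemma its discrepancy increases strictly in this step, and it is at most $0$ afterwards. So $E$ is marked, contrary to (1). This proves (2).

By (2), sections of multiples of $J|_{\ti X_0}$ remain sections on each $X_0^i$. As in Proposition \ref{prop:almost}, the ample model is birational and has a normal central fiber, and Serre vanishing extends $s^k$ to a section of $kmJ$. This is a section of $k(L+m\ep\nu_*\ti H)$.
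\end{proof}

\section{Metrics on the base of the Iitaka fibration}\label{sec:4}

In this section we assume (I) and fix an almost extendable section $s\ne0$. Then $D$ is pseudo-effective on a very general fiber, so it has nonnegative Iitaka dimension there.

\subsection{Contracting the rigid divisors}
Choose $b\ge1$ such that the sections of $bL$ define the Iitaka fibration of a very general fiber. After modifications, they define a contraction $g\colon W\to Z$ of manifolds projective over $\De$. A prime divisor on $W$ is \emph{horizontal} if it dominates $Z$, \emph{vertical} otherwise, and \emph{$g$-exceptional} if its image has codimension at least two. By flattening, we may assume that every $g$-exceptional divisor is $\mu$-exceptional. If $Q=g(P)$ is a divisor, we put $e_P=(g^*Q)_P$. In particular $S=g(Y)$ is a component of $Z_0$, and $e_Y=\ord_St=1$.

Put $\gamma_P=(Y+\Gamma)_P$. Since $m>1$, we can choose $C$ so that
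\begin{equation}\label{eq:C}
mC_P\ge1-\gamma_P>0\quad\text{for every $\mu$-exceptional prime $P$.}
\end{equation}
By Lemma \ref{le:dom}, we can fix a very ample $A\ge0$ on $W$, not containing $Y$, and for every $\ep\in\Qq_{>0}$ an integer $k=k(\ep)$ and a meromorphic function $f_\ep$ with
\begin{equation}\label{eq:f}
\di f_\ep+k(L_W+\ep A)\ge0,\qquad f_\ep|_Y=s^k.
\end{equation}

\begin{lemma}\label{le:zero}
On the geometric generic fiber $F$ of $g$ we have $\kappa_\sigma(D_W|_F)=0$.
\end{lemma}
\begin{proof}
Work on a very general fiber $W_t\to Z_t$, and take $Q$ ample on $Z_t$. For large $c$, the divisor $cD_W-g^*(Q-K_{Z_t})$ is $\Qq$-linearly equivalent to an effective one. By (I) and Theorem \ref{thm:nak}(1),
\[
\dim Z_t=\kappa_\sigma(D_W|_{W_t})\ge\kappa_\sigma(D_W|_F)+\dim Z_t.\qedhere
\]
\end{proof}

Let $u$ be a nonzero section of $bL$. Dividing by a power of $t$, we assume that $\ord_Yu=0$. Put $G=L_W+\frac1b\di u\ge0$. Let $N$ be the $\Qq$-divisor which differs from $G+mC$ by a pull-back from $Z$ and satisfies
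\[
\min_{g(P)=Q}N_P=0\quad\text{for every prime divisor }Q\subset Z.
\]
Thus $N\sim_\Qq mD_W$ over $Z$. Over the generic point of $S$ we have $N=G+mC$, because $G+mC$ is effective and does not contain $Y$. By \eqref{eq:C}, $N$ contains every horizontal $\mu$-exceptional divisor, and every prime divisor with image $S$ other than $Y$.

The next lemma is a variant of the standard results on very exceptional divisors (see \cite[III.5]{Nak04}, \cite{Bir12}).

\begin{lemma}\label{le:contract}
For small $r\in\Qq_{>0}$, the ample model of $D_W+rA$ over $Z$ contracts every component of $N$ which is not $g$-exceptional.
\end{lemma}
\begin{proof}
Suppose that such a component $P$ survives for a sequence $r_j\to0$. Then there are effective divisors $E_j$, not containing $P$, with $E_j\sim_\Qq N+mr_jA$ over $Z$. Denote horizontal and vertical parts by superscripts $h$ and $v$. Lemma \ref{le:zero} and Theorem \ref{thm:nak}(2) give $E_j^h\ge(1-o(1))N^h$. So $P$ is vertical.

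Let $P_1,\dots,P_l$ be the prime divisors with image $Q=g(P)$. We have $l\ge2$, so $d=\dim F\ge1$. Over the generic point of $Q$, put $\langle J,P_i\rangle=J\cdot P_i\cdot A^{d-1}$. Then
\[
\langle N^v-E_j^v,P_i\rangle=\langle E_j^h-N^h-mr_jA,P_i\rangle\ge-o(1).
\]
The sum of the left sides with weights $e_{P_i}$ is zero, so each of them tends to zero. By Zariski's lemma, the kernel of this form on the span of the $P_i$ is spanned by $g^*Q$. Hence $N^v-E_j^v=x_jg^*Q+o(1)$ for some numbers $x_j$. A component with $N_{P_i}=0$ shows that $x_j\le o(1)$. Then $(E_j)_P\ge N_P-o(1)>0$, a contradiction.
\end{proof}

Fix such an $r$, and let $g'\colon W'\to Z$ be the ample model. Some divisor of $W'$ has image $S$, so $Y$ is not contracted. Therefore $(W',Y'+B'_W+\Theta')$ is plt and $Y'$ is normal.

\subsection{Descending the section}

\begin{lemma}\label{le:descend}
After replacing $L$ by a linearly equivalent divisor not containing $X_0$, we may assume that $u$ is a meromorphic function on $Z$ and that $s$ is a rational function on $S$.
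\end{lemma}
\begin{proof}
We work over a Zariski neighborhood $Z^\circ$ of the generic point of $S$, which we shrink as needed. There $g'^{-1}(S)=Y'$ and $G'=0$, and no $\mu$-exceptional divisor survives on $W'$. Hence $L_W'$ is integral, $\di u=-bL'_W$, and $A'$ is $\Qq$-Cartier. Since $Y'$ is normal and has connected fibers over $S\cap Z^\circ$, the field $\Cc(S)$ is algebraically closed in $\Cc(Y)$.

By \eqref{eq:f}, $\di(f_\ep^b/u^k)+bk\ep A'\ge0$. Restricting to $Y'$, we see that $\tau=s^b/u|_Y$ satisfies $\di\tau+b\ep A'|_{Y'}\ge0$ for every $\ep$. So $\tau$ has no poles over $Z^\circ$, and $\tau\in\Cc(S)$. Lift $\tau$ to a unit $\ti\tau$ on $Z^\circ$ and put $v=u\ti\tau$. Then $v|_Y=s^b$ and $\di v=-bL_W'$.

Consider the normalized cyclic cover $x^b=v$ of $g'^{-1}(Z^\circ)$. It is \'etale in codimension one, so the pulled back pair is plt \cite[Proposition 5.20]{KM98}. Hence the preimage of $Y'$ is normal. This preimage has $b$ components, given by $x=\zeta s$ with $\zeta^b=1$, and they must be disjoint. By properness, over a small connected neighborhood $V\subset Z^\circ$ of a point of $S$, the cover is a disjoint union of $b$ nonempty open sets. Each has degree one over $g'^{-1}(V)$. So $v$ has a meromorphic $b$-th root on $g^{-1}(V)$. This root is a section of $L_W$ there, since $\frac1b\di v+L_W=G$.

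It follows that $g_*\Oo_W(\lfloor L_W\rfloor)$ has positive rank. Let $w$ be a nonzero meromorphic section of it, multiplied by a power of $t$ so that $\ord_Yw=0$. By Lemma \ref{le:zero}, $bL_W|_F$ has only one section up to scalars, so $u/w^b$ is a function on $Z$. Replace $L,u,s,f_\ep$ by $L+\di w$, $u/w^b$, $s/w|_Y$, $f_\ep/w^k$. Now $s^b=\tau u|_S\in\Cc(S)$, and so $s\in\Cc(S)$.
\end{proof}

This replacement does not change $G$, $N$ or $W'$. From now on the horizontal part of $L_W$ is effective, and
\[
N=L_W+mC-g^*\Lambda,\qquad \Lambda_Q=\min_{g(P)=Q}\frac{(L_W+mC)_P}{e_P},\qquad\Lambda_S=0.
\]

\subsection{A multisection}

\begin{lemma}\label{le:multi}
There are an open set $Z^*\subset Z$ and a subvariety $\Sigma\subset g^{-1}(Z^*)$, finite and surjective over $Z^*$, such that
\begin{enumerate}
\item $Z\setminus Z^*$ is the union of the components of $Z_0$ other than $S$ and of an analytic set of codimension at least two;
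\item $\Sigma$ is disjoint from $\Supp N$ and from the $g$-exceptional divisors;
\item $\Sigma\cap Y\cap(\Supp L_W\cup\Supp A)$ does not dominate $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $W'\dto W$ is an open immersion outside a closed set $W'_{\rm bad}$ of codimension at least two. Its image does not meet the contracted divisors. Cut $W'$ by $\dim F$ general very ample divisors, and take a component $\Sigma'$ of the intersection which dominates $Z$. By generality, $\Sigma'\cap W'_{\rm bad}$ has dimension at most $\dim Z-2$, and (3) holds. The fibers of $\Sigma'\to Z$ are finite outside a subset of $Z$ of codimension at least two. Remove from $Z$ this subset, the image of $\Sigma'\cap W'_{\rm bad}$, the images of the $g$-exceptional divisors, and the components of $Z_0$ other than $S$. Then (2) follows from Lemma \ref{le:contract}.
\end{proof}

Let $W^*$ be the complement in $g^{-1}(Z^*)$ of $\Supp N$ and the $g$-exceptional divisors. Then $\Sigma\subset W^*$, and the only component of $W_0$ meeting $W^*$ is $Y$. Let $q$ be the degree of $\Sigma$ over $Z^*$, and let $\Nm$ be the corresponding norm on meromorphic functions. For a $\Qq$-divisor $J$ not containing $\Sigma$ and a function $\phi$ on $W^*$, put
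\[
\Tr J=\tfrac1q\,g_*(J|_\Sigma),\qquad (\Tr\phi)(z)=\tfrac1q\sum_{x\in\Sigma,\ g(x)=z}\phi(x).
\]
The second formula is used for general $z$. The map $\Tr$ preserves effectivity, and $\Tr g^*J=J$. If $\phi\in\PSH(W^*,J)$ and $\phi|_\Sigma\not\equiv-\infty$, then $\Tr\phi$ extends to an element of $\PSH(Z^*,\Tr J)$. Indeed, the trace of a psh function is psh off the branch locus and locally bounded above.

Put $T=\Tr L_W$ and $A_Z=\Tr A$. By Lemma \ref{le:multi}(3), neither contains $S$. The sections of $bL$ are functions on $Z$. Applying $\Tr$ shows that they are sections of $bT$ on $Z^*$, and they define a birational map of $Z$. So $T$ is big over $\De$. Hence there are an integer $l\ge1$ and a meromorphic function $h$ on $Z$ with
\begin{equation}\label{eq:h}
\di h+lT\ge A_Z\ \text{ on }Z^*,\qquad\ord_Sh=0.
\end{equation}
The second condition is arranged by dividing $h$ by a power of $t$.

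\subsection{Construction of the metrics}
Fix a meromorphic top form $\eta$ on $Z$ whose divisor $K_Z$ does not contain $S$. Let $U\subset Z^*$ be a Stein Zariski open set meeting $S$. We choose it disjoint from $K_Z$, $\di u$, $\Lambda$, $T$ and $A_Z$, and such that $t$ is a submersion on $U$ and $s$ is holomorphic on $U_0=U\cap S$. Fix a volume form $\Omega_Y$ on $Y$ with divisor $(\frac1mL_W-\Gamma)|_Y$.

\begin{proposition}\label{prop:metric}
For every $\ep\in\Qq_{>0}$ there are a function
\[
\beta_\ep\in\PSH\big(Z^*,\ \lfloor\Lambda\rfloor-K_Z-(1-\tfrac1m)T+\ep A_Z\big)
\]
and a constant $c_\ep$ such that $e^{-\beta_\ep}|\eta/dt|^2\le c_\ep\,g_*\Omega_Y$ as measures on $U_0$.
\end{proposition}
\begin{proof}
\emph{Step 1: the Bergman kernel.} Let $\xi$ be a meromorphic top form on $W$ with divisor $K_W$. We have $D_W+\ep A-K_W\sim_\Qq Y+B_W+(M'+\ep A)$, and $M'+\ep A$ is ample. So there is $\varphi\in\PSH(W,D_W+\ep A-K_W)$ whose curvature current is $[Y+B_W]$ plus a smooth positive form. The volume form $\Omega=|t|^2e^{-\varphi}|\xi|^2$ has divisor
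\[
\tfrac1mL_W+\ep A-Y-\Gamma+W_0.
\]
Fix a divisible integer $k'$. For $x$ in a general fiber $F_z$, put
\[
\beta(x)=\sup\Big\{\tfrac1{k'}\log|v(x)|^2\ \Big|\ v\in H^0(F_z,k'(D_W+\ep A)|_{F_z}),\ \int_{F_z}|v|^{2/k'}\frac{\Omega}{g^*|\eta|^2}\le1\Big\}.
\]
Write $g_*\Omega=\rho|\eta|^2$. The function $\rho$ is finite at general points, because $L_W|_{F_z}\ge0$ and the coefficients of $\Gamma$ are less than one. Constant functions $v$ are admissible, so
\begin{equation}\label{eq:lower}
\beta\ge-g^*\log\rho.
\end{equation}
By Theorem \ref{thm:BP}, after regularization $\beta$ lies in $\PSH(\,\cdot\,,D_W+\ep A)$ over a dense Zariski open subset of $Z$.

\emph{Step 2: the poles.} We claim that
\begin{equation}\label{eq:poles}
\beta\in\PSH\big(W^*,\ g^*(\lfloor\Lambda\rfloor-K_Z)-(1-\tfrac1m)L_W+\ep A\big).
\end{equation}
The horizontal components of $L_W$ and $C$ lie in $N$, so they do not meet $W^*$. Psh functions extend across sets of codimension two. It therefore suffices to bound $\beta$ near a general point of each vertical prime $P$ meeting $W^*$.

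Put $Q=g(P)$ and $e=e_P$. In suitable coordinates, $P=\{x_1=0\}$ and $g=(x_1^e,x_2,\dots,x_j)$. The measure $\Omega/g^*|\eta|^2$ on the fibers is comparable to $|x_1|^{2\kappa_P}$ times Lebesgue measure in the remaining coordinates, where
\[
\kappa_P=\big(\tfrac1mL_W+\ep A-g^*K_Z\big)_P+\ord_Pt+1-\gamma_P-e.
\]
The mean value inequality on these polydiscs shows that $\beta+\kappa_P\log|x_1|^2$ is bounded above. So \eqref{eq:poles} follows from
\begin{equation}\label{eq:round}
(L_W)_P+\ord_Pt+1-\gamma_P-e\le e\lfloor\Lambda_Q\rfloor.
\end{equation}
For $P=Y$ both sides vanish. Otherwise $\ord_Pt=0$, and $N_P=0$ gives $e\Lambda_Q=(L_W+mC)_P$. If $P$ is $\mu$-exceptional, then by \eqref{eq:C} the left side of \eqref{eq:round} is at most $e(\Lambda_Q-1)$. If it is not, then $\gamma_P\ge0$ and $e\Lambda_Q=L_P$ is an integer, and $L_P+1-e\le e\lfloor L_P/e\rfloor$. This proves \eqref{eq:poles}.

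By \eqref{eq:lower}, $\beta$ is not identically $-\infty$ on $\Sigma$. Thus $\beta_\ep=\Tr\beta$ lies in the required space, and $\beta_\ep\ge-\log\rho$ on a dense Zariski open set.

\emph{Step 3: the central fiber.} Let $\Omega_t$ be the measure $\Omega/|dt|^2$ on $W_t$. For small $t\ne0$ we have
\begin{equation}\label{eq:fiber}
e^{-\beta_\ep}|\eta/dt|^2\le g_*\Omega_t\quad\text{on }U\cap Z_t.
\end{equation}
Over $U$ we have $L_W=G\ge0$. Near a point of $W_0$ over $U$, choose coordinates adapted to the normal crossing divisor, with $t=\prod_{i\ge0}x_i^{m_i}$ and $m_0\ge1$. If the point lies on $Y$, take $Y=\{x_0=0\}$. Let $\gamma_i$ be the coefficient of $\{x_i=0\}$ in $Y+\Gamma$. Solving for $x_0$, we find that $\Omega_t$ is a continuous function times
\[
|x_0|^{2(1-\gamma_0)}\prod_{i\ge1}|x_i|^{-2\gamma_i}\,|dx_1\wedge\cdots\wedge dx_n|^2,\qquad n=\dim Y.
\]
Here $\gamma_i<1$ for $i\ge1$. Also $\gamma_0=1$ at points of $Y$, and $\gamma_0<1$ at the other points. By dominated convergence, $\Omega_t$ converges weakly over $U$, as $t\to0$, to a volume form on $Y$ with divisor $(\frac1mL_W+\ep A-\Gamma)|_Y$. This limit is at most $c_\ep\Omega_Y$.

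The function $e^{-\beta_\ep}$ is lower semicontinuous on $U$. Integrate \eqref{eq:fiber} against nonnegative test functions and let $t\to0$. Fatou's lemma gives the required inequality.
\end{proof}

\section{Extension theorems and invariance of plurigenera}\label{sec:5}

\subsection{Removing the perturbation}

\begin{proposition}\label{prop:I}
Under \textup{(I)}, every almost extendable section extends.
\end{proposition}
\begin{proof}
Let $s\ne0$, and keep the notation of Section \ref{sec:4}. The divisor of $|s|^{2/m}\Omega_Y$ is at least $-\Gamma|_Y$. So this measure has a density in $L^p$ for some $p>1$. Hence we can fix a rational $0<\theta<1-\frac1m$ with
\begin{equation}\label{eq:finite}
\int_Y|s|^{2/m}\,|s^l/h|^{2\theta/l}\,\Omega_Y<\infty.
\end{equation}
Then fix a rational $0<\ep<\theta/2l$, and let $k$ and $f_\ep$ be as in \eqref{eq:f}. Over a general point of $S$, all points of $\Sigma$ lie on $Y$ and off $\Supp L_W\cup\Supp A$. Since $s\in\Cc(S)$, we get $(\Nm f_\ep)|_S=s^{kq}$. Put
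\[
\psi=\Big(1-\frac1m-\theta\Big)\frac1{kq}\log|\Nm f_\ep|^2+\frac\theta l\log|h|^2+\beta_\ep.
\]
We have $\frac1{kq}\log|\Nm f_\ep|^2\in\PSH(Z^*,T+\ep A_Z)$. Add the pole divisors given by this, by \eqref{eq:h} and by Proposition \ref{prop:metric}. The multiples of $T$ cancel, and the coefficient of $A_Z$ is at most $2\ep-\theta/l<0$. Therefore
\begin{equation}\label{eq:psi}
\psi\in\PSH(Z^*,\lfloor\Lambda\rfloor-K_Z).
\end{equation}
In particular $\psi$ is psh on $U$. By Proposition \ref{prop:metric}, the integral $\int_{U_0}|s|^2e^{-\psi}|\eta/dt|^2$ is at most $c_\ep$ times the integral in \eqref{eq:finite}. Theorem \ref{thm:OT} now gives a holomorphic function $f$ on $U$ with $f|_{U_0}=s$ and $\int_U|f|^2e^{-\psi}|\eta|^2<\infty$. By \eqref{eq:psi}, $f$ extends to a section of $\lfloor\Lambda\rfloor$ on $Z^*$.

Let $P$ be a prime divisor of $X$, regarded on $W$. If $P$ is horizontal, then $\ord_Pg^*f=0$ and $L_P\ge0$. Otherwise $Q=g(P)$ is a divisor which meets $Z^*$. As $C_P=0$, we get $\ord_Pg^*f\ge-e_P\Lambda_Q\ge-L_P$. So $g^*f$ is a section of $L$ outside an analytic subset of $X$ of codimension at least two, and hence on $X$. It restricts to $s$.
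\end{proof}

The next proof uses the $L^{2/m}$ iteration of Berndtsson and P\u aun (see \cite{BP12,DHP13}).

\begin{proposition}\label{prop:II}
Under \textup{(II)}, every almost extendable section extends.
\end{proposition}
\begin{proof}
As in \cite[\S4]{LW26}, we can write $M'\sim_\Qq\Theta_j+\frac1jR$ for all $j\ge1$, with $\Theta_j$ semiample and $R\ge0$ fixed. After subtracting a multiple of $\di t$ from $R$, we have $Y\not\subset\Supp R$ and $\mu_*R\ge0$. Take $j$ large and $\Theta_j$ general, and put $\Theta=\Theta_j+\frac1jR$. Then $(W,Y+\Gamma+\Theta)$ is sub-plt, and $K_W+Y+\Gamma+\Theta\sim_\Qq\frac1mL_W$. So there is a multivalued meromorphic top form with divisor $\frac1mL_W-Y-\Gamma-\Theta+W_0$. Let $\Omega$ be its squared absolute value, and let $\Omega_0=\Omega/|dt|^2$ on $Y$. For $s\neq0$, the constant $c_1=c_0\int_Y|s|^{2/m}\Omega_0$ is finite and positive.

Take $A$ and $f_\ep$ as in \eqref{eq:f}, with $k$ divisible and $\ep\le1$. Put $H=\mu_*A$ and $\psi_A=\log(1+\sum|a_i|^2)$, where $1$ and the $a_i$ generate $\Oo_W(A)$. We work over a fixed smaller disc. Let $X^\circ\subset X$ be the open set over which $\mu$ is an isomorphism. Let $U\subset X^\circ$ be a Stein Zariski open set which meets $X_0$ and avoids $L$ and $H$. We choose it so that $\Omega=e^{-\chi}|\xi|^2$ on $U$, with $\chi$ pluriharmonic and $\xi$ a nowhere vanishing holomorphic top form.

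Put $p=km$ and $\Omega_\ep=e^{-\ep\psi_A/m}\Omega$. Since $B+\mu_*\Theta\ge0$, locally on $X^\circ$ we have
\begin{equation}\label{eq:below}
\Omega_\ep\ge c\,\exp\big(\tfrac1m\ell_{L+\ep H}\big)\,dV,
\end{equation}
with $c>0$ independent of $\ep$. For a section $f$ of $k(L+\ep H)$ extending $s^k$, put $\|f\|=\int_U|f|^{2/p}\Omega_\ep$. This is finite for $f=f_\ep$. Theorem \ref{thm:OT} gives an extension $f'$ of $s^k$ to $U$ with
\[
\int_U|f'|^2|f|^{-2+2/p}\,\Omega_\ep\le c_1.
\]
By \eqref{eq:below}, $f'$ is again a section of $k(L+\ep H)$. By H\"older's inequality, $\|f'\|\le c_1^{1/p}\|f\|^{1-1/p}$. After finitely many iterations we may assume that $\|f_\ep\|\le2c_1$.

By \eqref{eq:below} and the mean value inequality, the psh functions $\frac1k\log|f_\ep|^2+\ell_{L+\ep H}$ are locally bounded above on $X^\circ$, uniformly in $\ep$. Their regularized upper limit along a sequence $\ep\to0$ gives $\phi\in\PSH(X^\circ,L)$ with $\phi\ge\log|s|^2$ on $U\cap X_0$. Theorem \ref{thm:OT} then gives an extension $f$ of $s$ with $\int_U|f|^2e^{-(1-1/m)\phi}\Omega<\infty$. By \eqref{eq:below} with $\ep=0$, $f$ is a section of $L$ on $X^\circ$, and hence on $X$.
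\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
If $s$ satisfies \eqref{eq:crit}, then it extends by Propositions \ref{prop:almost}, \ref{prop:I} and \ref{prop:II}. Conversely, let $f$ extend $s$. Adding to $\frac1m(\di f+L_W)$ a general effective divisor $\Qq$-linearly equivalent to $rA$ shows that $\sigma_E\le\frac1m\ord_E(s)$ for every $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Any point of $\De$ can be taken as the origin. Every section of $L_0$ extends, by Propositions \ref{prop:delta}, \ref{prop:I} and \ref{prop:II}, or by Theorem \ref{thm:ext} if $\delta=0$. A section $f$ of $L$ restricts to zero exactly when $f/t$ is a section of $L$. So $h^0(X_0,\Oo_{X_0}(L_0))$ is the rank of the locally free sheaf $\pi_*\Oo_X(L)$.
\end{proof}

For Theorem \ref{thm:nef} we need two further results. The second is the generalised abundance conjecture of Lazi\'c and Peternell \cite{LP20}.

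\begin{theorem}[\cite{OAI26a,OAI26b}]\label{thm:ga}
Over an algebraically closed field of characteristic zero, the following hold.
\begin{enumerate}
\item A projective g-lc pair with rational data and pseudo-effective adjoint divisor has a minimal model.
\item Let $(V,B_V)$ be a projective klt $\Qq$-pair with $K_V+B_V$ pseudo-effective, and let $M_V$ be a nef $\Qq$-Cartier divisor on $V$. If $K_V+B_V+M_V$ is nef, then it is numerically equivalent to a semiample divisor.
\end{enumerate}
\end{theorem}

The following reduction to the nef case is of a standard kind (compare \cite{BZ16,LP20}).

\begin{lemma}\label{le:num}
Let $(V,B_V)$ be a log smooth projective klt pair with $K_V+B_V$ pseudo-effective, and let $M_V$ be a nef $\Qq$-divisor. Then $K_V+B_V+M_V+P$ is abundant for some $\Qq$-divisor $P\equiv0$.
\end{lemma}
\begin{proof}
Let $jM_V$ be Cartier, and take an integer $c>2j\dim V$. Let $V'$ be a minimal model of $(V,B_V+cM_V)$. After replacing $V$ by a log resolution and $B_V$ by the positive part of its crepant pull-back, we may assume that $V\to V'$ is a morphism. Run a $(K_V+B_V+cM_V)$-MMP with scaling over $V'$. It terminates by \cite{BCHM10}, and it ends with a model crepant to $V'$. By the bound on the length of extremal rays, every step is $M_V$-trivial, and $jM_V$ stays nef and Cartier.

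Theorem \ref{thm:ga}(2) applies on the last model. So $K_V+B_V+cM_V+P_1$ is abundant, of nonnegative Iitaka dimension, for some $P_1\equiv0$. The case $M_V=0$ gives $P_0\equiv0$ with $\kappa(K_V+B_V+P_0)\ge0$. For $P=\frac1cP_1+(1-\frac1c)P_0$ we obtain
\[
\kappa(K_V+B_V+M_V+P)\ge\kappa(K_V+B_V+cM_V+P_1)=\kappa_\sigma(K_V+B_V+cM_V)\ge\kappa_\sigma(K_V+B_V+M_V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
It suffices to work near $0$. The fibers are klt, so they have rational singularities and $h^1(X_t,\Oo_{X_t})$ is constant \cite{DJ74}. Hence the relative $\Pic^0$ of $X$ is an abelian scheme $\mathcal A$ over $\Cc\{t\}$ \cite[Proposition 5.20]{Kle05}. Its sections are represented by line bundles, since $\pi$ has a local section.

Let $V$ be the geometric generic fiber of $W$. The negativity lemma gives $\mu^*M\ge M'$, so $K_V+B_W|_V$ is pseudo-effective. By Lemma \ref{le:num}, $D_W|_V+P$ is abundant, of nonnegative Iitaka dimension, for some $P\equiv0$. This remains true if we replace $P$ by the average of its Galois conjugates. A multiple of $P$ is then a point of $\mathcal A$ over the fraction field of $\Cc\{t\}$, and it extends to a section by properness. The group of sections is divisible. So there is a section $\mathcal P$ of $\mathcal A$, viewed as a Cartier divisor on $X$, such that $D+\frac1m\mathcal P$ is abundant on a very general fiber.

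Add $\frac1m\mathcal P$ to the nef part. This does not change the discrepancies, and (I) now holds. Fix a small disc over which $\mathcal A$ and $\mathcal P$ are defined. For every torsion section $\mathcal T$ of $\mathcal A$, Theorem \ref{thm:inv} shows that $h^0(X_t,(L+\mathcal P+\mathcal T)|_{X_t})$ is constant on this disc. Every torsion point of $\Pic^0(X_t)$ lies on such a section, and torsion points are Zariski dense. By semicontinuity, the minimum in the theorem equals $\min_{\mathcal T}h^0(X_t,(L+\mathcal P+\mathcal T)|_{X_t})$, which is constant.

If $H^1(X_0,\Oo_{X_0})=0$, then $\mathcal A$ is trivial, so (I) holds for $D$ itself and Theorem \ref{thm:inv} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:siu}]
The divisors $K_{X_t}$ are pseudo-effective by \cite{BDPP13}. Apply Theorem \ref{thm:nef} with $B=0$, $M=\frac1mN$ and $\delta=0$.
\end{proof}

\subsection{Further discussions}

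\begin{remark}
Let $\pi$ be projective and let $D|_{X_0}$ be abundant. Then the abundance in (I) is also necessary for the invariance of all plurigenera. Indeed, invariance and semicontinuity give, for very general $t$,
\[
\kappa(D|_{X_t})=\kappa(D|_{X_0})=\kappa_\sigma(D|_{X_0})\ge\kappa_\sigma(D|_{X_t}).
\]
\end{remark}

The examples below use classical surfaces.

\begin{example}[Uniruled fibers]\label{eg:nine}
Let $S_t$ be the blow-up of $\Pp^2$ at nine points of a smooth cubic, and let $T_t\sim-K_{S_t}$ be the strict transform of the cubic. It is nef. For $t=0$ take the base points of a general pencil containing the cubic, and then move one point along the cubic. We have $h^0(mT_0)=m+1$. For very general $t$ the normal bundle of $T_t$ is not torsion, so $h^0(mT_t)=1$. With $M=2T$ we get $D\sim T$, and the plurigenera jump although $H^1(\Oo_{S_t})=0$. Here $\kappa=0$ and $\kappa_\sigma=1$ on a very general fiber. So neither abundance in (I) nor pseudo-effectivity in Theorem \ref{thm:nef} can be omitted.
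\end{example}

\begin{example}[Degree one]\label{eg:one}
Keep the family $S\to\De$ of Example \ref{eg:nine}. Let $X\to S$ be a double cover branched along a member of $|2A|$ which is smooth over $\De$, with $A$ sufficiently ample. Then $K_{X_t}$ is ample and $H^1(\Oo_{X_t})=0$. If $N$ is the pull-back of $2T$, then Kodaira vanishing gives
\[
h^0(K_{X_t}+N_t)=h^0(T_t)+\chi(K_{S_t}+A_t+2T_t).
\]
This jumps at $t=0$. So $m>1$ is needed in (I) and in Corollary \ref{cor:siu}.
\end{example}

\begin{example}[A jump of $\delta$]\label{eg:delta}
Let $\Pp^1\times\Pp^1$ degenerate to $\mathbb F_2$, and let $R$ be a family of rulings whose limit is the union of the negative section and a fiber. Take $B=\frac12R$ and $M=-K_X$, which is semiample over $\De$. All fibers are g-klt, $\delta(0)=1$, and $\delta(t)=\frac12$ for $t\ne0$. We have $4D\sim2R$, and $h^0(2R_0)=4$ while $h^0(2R_t)=3$.
\end{example}

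\begin{example}[The g-lc case]\label{eg:lc}
This is a version in families of the failure of semiampleness observed in \cite{LX23}. Take a triangle in $\Pp^2$ and blow up four smooth points of the triangle on each side. Let $B_t\sim-K_{X_t}$ be its strict transform, and let $M_t$ be the sum of $B_t$ and the pull-back of a line. Then $M_t$ is nef and big, it is trivial on each component of $B_t$, and $D\sim M$. For $t=0$ choose the twelve points on a quartic, and then move one point along its side. The class of $M_t|_{B_t}$ in $\Pic^0(B_t)=\Cc^*$ is trivial for $t=0$, and is not torsion for very general $t$. Since $mM_t-B_t\sim K_{X_t}+mM_t$, Kawamata--Viehweg vanishing gives
\[
h^0(X_t,mM_t)=\chi(K_{X_t}+mM_t)+h^0(B_t,mM_t|_{B_t}).
\]
This jumps at $t=0$ for every $m\ge1$. The family is log smooth, (I) and (II) hold for $m>1$, $K_X+B\sim0$, and $H^1(\Oo_{X_t})=0$. So g-klt cannot be replaced by g-lc in Theorem \ref{thm:inv} or Theorem \ref{thm:nef}.
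\end{example}

\end{document}
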